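\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hc}{\mathrm{h.c.}}

\begin{document}

\title{What Neural Network Probes of Many-Body Localization Measure in Quantum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerics on twelve spins suggest that a neural network, trained on entanglement spectra of the random-field Heisenberg chain, locates the localization transition on other graphs. We prove what happens to its input on large graphs. For every graph, cut and disorder strength $W$, the largest Schmidt weight of an eigenstate has mean at most $C(\sqrt{\Delta/m}+W\sqrt\Delta/m)^{1/12}$, where $m$ counts the cut edges and $\Delta$ is the largest degree at the cut. On the $N$-site star and wheel this weight tends to zero, and the hub loses its memory, whenever $W=o(N)$. On the complete graph we find the limiting law of the whole spectrum, with mean largest weight $e^{-N^2/16W}+o(1)$. A classifier that needs a Schmidt weight of order one to answer ``localized'' therefore has a critical disorder of at least order $N$ on the star and wheel. On the complete graph it answers ``thermal'' throughout $N\ll W\ll N^2$, where the spins are frozen.
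\end{abstract}

\maketitle

\emph{I. Introduction.---}
An instrument can be trusted outside the range in which it was calibrated only if we know what it responds to. Neural networks have become common instruments in many-body physics, and they raise this issue sharply, because they are trained where the answer is known and used where it is not.

Many-body localization (MBL) is a case in point. Schindler, Regnault and Neupert \cite{SRN} trained a small network to separate the entanglement spectra of localized eigenstates from those of eigenstates obeying the eigenstate thermalization hypothesis (ETH). It recovered the phase diagram of the random-field Heisenberg chain. Beetar, Murugan and Rosa \cite{BMR} applied such a network to other interaction graphs without retraining, and proposed it as a universal probe. For $N=12$ spins they obtained mobility edges for the $J_1$--$J_2$ chain, the star and the bicycle wheel. They found that connectivity enlarges the ETH region and that the star and wheel nearly coincide, and they asked for the role of connectivity to be made precise. Other studies of transfer between sizes, observables and models \cite{TA,GBK,Cadez} are numerical as well.

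In this article we replace the finite-size evidence by theorems about the input of the network. We treat (i) arbitrary graphs, through an inequality valid at every size and disorder strength, (ii) graphs with a hub, including the star and the wheel, and (iii) the complete graph, where we compute the limiting input exactly. The results confirm and quantify the trend seen in \cite{BMR}. They also limit the universality of the probe, since the entanglement spectrum responds to the size of the cut even when the spins are localized.

Sections {\bf II} and {\bf III} introduce the model and the graphs. Section {\bf IV} says what we assume about the classifier, and section {\bf V} states the results. Complete proofs are in the Supplementary Material. No numerical data are used.\\

\emph{II. Diagnosing the ETH/MBL transition.---}
On a simple graph with an even number $N$ of vertices and edge set $E$, we consider
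\begin{equation}
H=\sum_{\{i,j\}\in E}\bm S_i\cdot\bm S_j+\sum_i h_iS_i^z,
\qquad \bm S_i=\tfrac12\bm\sigma_i .
\end{equation}
The fields $h_i$ are independent and uniform on $[-W,W]$. As in \cite{BMR}, we work in the sector $S^z_{\rm tot}=0$. The state $\psi$ is drawn uniformly from an orthonormal eigenbasis of this sector, and $\E$ averages over both the fields and $\psi$. If there are degeneracies, any eigenbasis may be used.

There are two standard ways to ask whether $\psi$ is localized. The first uses the \emph{memory} of a spin \cite{PH},
\begin{equation}
q_i=\E\,\langle\psi|\sigma_i^z|\psi\rangle^2 .
\end{equation}
For a nondegenerate spectrum this is the infinite-time average of the autocorrelation of $\sigma_i^z$. It tends to $0$ for a thermal spin and to $1$ for a frozen one.

The second splits the vertices into sets $A$ and $B$ and uses the Schmidt weights $p_1\ge p_2\ge\dots$ of $\psi$. The numbers $-\ln p_k$ form the entanglement spectrum. Each of them, and also the entanglement entropy, is at least $-\ln p_1$. On a chain cut into two intervals, MBL is associated with an area law \cite{BN}, so that $p_1$ stays of order one, whereas $p_1\to0$ for thermal states. The rigorous lower bounds on entanglement in disordered systems that we know of mainly concern free fermions; see, for example, \cite{PS}.\\

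\emph{III. Graphs and Cuts.---}
We consider three classes of graphs.

For an {\bf arbitrary graph} with an arbitrary cut, $m\ge1$ denotes the number of edges joining $A$ to $B$, and $\Delta$ the largest degree of an endpoint of such an edge.

A {\bf hub graph} has a vertex $0$ joined by spokes to all other vertices, which we call leaves. The remaining edges form the rim. For a constant $d$ independent of $N$, we assume that the rim has maximum degree at most $d$, that at most $d$ rim edges cross the cut, and that $|A|,|B|\ge N/d$. This includes the star cut in half and the wheel cut into two equal arcs. For a related model with random-matrix couplings, Ponte \emph{et al.}\ \cite{Ponte} argued from perturbation theory and numerics that localization needs $W\gtrsim N$, up to logarithms. Hetterich \emph{et al.}\ \cite{Hett} found numerical support for this scaling on the wheel.

The {\bf complete graph}, which we cut into equal halves, gives the integrable Richardson model \cite{Gaudin,CRS}. Buccheri, De Luca and Scardicchio \cite{BDS} found numerically that its eigenstates can retain memory while spreading over exponentially many configurations. They identified the perturbative scale, $W\sim N^2$ in our units, and proposed a picture of resonant pairs. Theorem~\ref{t:complete} makes that picture exact at this scale.\\

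\emph{IV. Binary Classifiers.---}
A \emph{probe} is a rule, one for each $N$, that labels an entanglement spectrum as ETH or MBL. We call it \emph{calibrated} if there are constants $0<p_-<p_+<1$, independent of $N$, such that
\begin{equation}
p_1<p_-\ \Rightarrow\ \text{ETH},\qquad p_1>p_+\ \Rightarrow\ \text{MBL}.
\label{e:cal}
\end{equation}
Between these values the rule is arbitrary, and so is its architecture. Condition \eqref{e:cal} expresses the distinction between the two training sets of \cite{SRN,BMR}. It is a hypothesis on the classifier, which we do not derive from a training algorithm. Only the corollary below uses it.

The \emph{critical disorder} $W_c$ of a probe, for a given graph and cut, is the infimum of those $W$ at which it answers MBL with probability at least $1/2$.\\

\emph{V. Results.---}
The first result holds without any restriction on the graph.

\begin{theorem}\label{t:all}
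There is an absolute constant $C$ such that, for every graph, every cut and every $W\ge0$,
\begin{equation}
\E\,p_1\le C\,\delta^{1/12},\qquad
\delta=\sqrt{\frac{\Delta}{m}}+\frac{W\sqrt\Delta}{m}.
\end{equation}
Hence the mean entanglement entropy is at least $\frac1{12}\ln(1/\delta)-\ln C$.
\end{theorem}

At bounded degree this gives $\E p_1\to0$ whenever $m\gg1+W$. That scale is optimal: for $m$ disjoint edges, all of them cut, diagonalizing each pair gives $\E p_1\ge1-m/2W$. Some condition on $\Delta$ is also needed. A star whose hub is alone on one side has $m=\Delta=N-1$, and yet $p_1\ge1/2$.

On hub graphs $m$ and $\Delta$ are comparable, so Theorem~\ref{t:all} gives nothing and a different argument is required.

\begin{theorem}\label{t:hub}
Along any sequence of hub graphs with $N\to\infty$ and $W/N\to0$,
\begin{equation}
\E\,p_1\to0\qquad\text{and}\qquad q_0\to0 .
\end{equation}
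\end{theorem}

On the complete graph we can compare the two diagnostics directly. Put
\begin{equation}
w_\pm(x)=\frac12\Big(1\pm\frac{|x|}{\sqrt{1+x^2}}\Big).
\end{equation}

\begin{theorem}\label{t:complete}
On the complete graph with $W>0$, the following hold.

(a) Every spin has $q_i\ge1-4N/W$.

(b) Let $N\to\infty$ with $N^2/16W\to\lambda<\infty$. Then $(p_k)$ converges in law, in $\ell^1$, to the ordered spectrum of $\bigotimes_x\mathrm{diag}(w_+(x),w_-(x))$, where $x$ runs over a Poisson process of intensity $\lambda$ on $\mathbb R$.

(c) As $N\to\infty$, uniformly in $W$,
\begin{equation}
\E\,p_1=e^{-N^2/16W}+o(1).
\end{equation}
\end{theorem}

\begin{corollary}
For every calibrated probe there are $c,C>0$ with the following properties. On any graph with $m\ge C\Delta$, we have $W_c\ge c\,m/\sqrt\Delta$. For large $N$, we have $W_c\ge cN$ on the star and wheel, and $cN^2\le W_c\le CN^2$ on the complete graph.
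\end{corollary}

Indeed, by Markov's inequality the probe answers MBL with probability at most $\E p_1/p_-$, and ETH with probability at most $(1-\E p_1)/(1-p_+)$. Theorems~\ref{t:all} and~\ref{t:complete} then give the first and last claims. If the second failed, there would be a sequence with $W/N\to0$ and $\E p_1\ge p_-/2$, contrary to Theorem~\ref{t:hub}.

These results bear on the phase diagrams of \cite{BMR} in three ways.

---For a calibrated probe, a mobility edge on the star or wheel at fixed $W$ is a finite-size effect. In any band containing a fixed fraction of the eigenvalue indices, the fraction labelled MBL tends to zero.

---The near coincidence of the star and the wheel has an asymptotic counterpart. In the proof of Theorem~\ref{t:hub} the rim drops out, and with it all the triangles. Both graphs reduce to the same problem for a single spin.

---No calibrated probe is universal. On the complete graph with $N\ll W\ll N^2$, it answers ETH with probability tending to one, although $q_i\to1$ for every spin.\\

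\emph{VI. Conclusions and Discussion.---}
We have shown that a large cut forces the entanglement spectrum away from its area-law form. The mechanism is the transfer of spin across the cut. Many edges, each with a small chance of transferring a spin, make the magnetization of one side uncertain, and this does not require a typical spin to thermalize. Transfer of a classifier between two geometries with bounded cuts, such as the chain and the $J_1$--$J_2$ chain, is consistent with our results. For general graphs, single-site spectra are a safer input, since their eigenvalues $(1\pm\langle\sigma_i^z\rangle)/2$ determine the memory whatever the geometry.

Several questions remain open. We have no upper bound on $W_c$ of order $N$ for hub graphs, and we do not show that their leaves thermalize. Our entropy bound is logarithmic, and the constants are not meant to be informative at $N=12$. Finally, Theorem~\ref{t:complete} suggests that the condition $m\gg\Delta+W$ may suffice for $p_1\to0$ on every graph.

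\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplementary Material}

\subsection{I. Preliminaries}

Unless stated otherwise, operators act on the sector $S^z_{\rm tot}=0$. We write $\langle X\rangle$ for the normalized trace there, $(X,Y)=\langle X^\dagger Y\rangle$, $\|X\|^2=(X,X)$ and $\sigma_j=\sigma_j^z$. Constants $C$ may change from line to line. We use two elementary facts.

(F1) Operators that change some spin by different amounts are orthogonal. They belong to different eigenvalues of the self-adjoint map $[S_j^z,\cdot\,]$.

(F2) $\|\sum_ja_j\sigma_j\|^2\le2\sum_j|a_j|^2$, because $\langle\sigma_j\sigma_k\rangle=-1/(N-1)$ for $j\ne k$.

We bound entanglement through the fluctuations of a conserved charge, as in \cite{KL}. Let $S_B^z=\sum_{j\in B}S_j^z$, let $P(s)$ be its distribution in $\psi$, and put $U_\theta=e^{i\theta S_B^z}$. The reduced state on $B$ is block diagonal, with block traces $P(s)$. Hence
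\begin{equation}
p_1^2\le\sum_sP(s)^2=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,|\langle\psi|U_\theta|\psi\rangle|^2 .
\label{s:p1}
\end{equation}
Let $\cD(Q)$ be the mean of $|\langle\psi|Q|\psi\rangle|^2$ over the eigenbasis, at fixed fields. The evolution $Q(t)=e^{iHt}Qe^{-iHt}$ leaves these matrix elements unchanged. So for every $T>0$,
\begin{equation}
\cD(Q)\le\Big\|\frac1T\int_0^TQ(t)\,dt\Big\|^2
=\frac1{T^2}\int_0^T\!\!\int_0^T\Phi_Q(t-t')\,dt\,dt',
\qquad \Phi_Q(t)=(Q,Q(t)).
\label{s:avg}
\end{equation}
We use the interaction picture with respect to $\sum_ih_iS_i^z$, in which $S_i^\pm$ becomes $e^{\pm ih_it}S_i^\pm$. Let $H_I(t)$ be the exchange terms in this picture and $\cU(t)$ their propagator. If $Q$ is diagonal in the $z$ basis, then $\Phi_Q=\langle Q^\dagger\cU^\dagger Q\,\cU\rangle$.

\subsection{II. Arbitrary Graphs: Proof of Theorem \ref{t:all}}

\subsubsection{Reduction to a single exponential}

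Write the cut edges as $e=(k,j)$ with $k\in A$ and $j\in B$, and put $x_e=h_k-h_j$. The propagator $\cU'=U_\theta^\dagger\,\cU\,U_\theta$ has generator $H_I+K$, where
\[
K(t)=\tfrac12(e^{i\theta}-1)\sum_ee^{ix_et}S_k^+S_j^-+\hc,
\]
and $\Phi_{U_\theta}=\langle\cU\,\cU'^\dagger\rangle$. Define
\[
X(t)=\int_0^tK(s)\,ds=\sum_e\beta_eS_k^+S_j^-+\hc,\qquad
y(t)=\sum_e|\beta_e|^2,\qquad I_j=\sum_{e\ni j}|\beta_e|^2 .
\]
Here $I_j$ is defined for every vertex. Since $|\beta_e|\le t$, we have $I_j\le\Delta t^2$. Also $\sum_jI_j=2y$.

Differentiation gives
\[
\partial_t\big(\cU^\dagger e^{iX}\cU'\big)
=\cU^\dagger\Big(i[H_I,e^{iX}]+i\int_0^1e^{i(1-r)X}[K,e^{irX}]\,dr\Big)\cU' .
\]
As $\|[Z,e^{irX}]\|\le r\|[Z,X]\|$, the right side has norm at most $\|[H_I,X]\|+\|[K,X]\|$.

Both commutators are combinations of the operators $\sigma_j$ and $S_a^+S_b^-\sigma_l$, with $a,b,l$ distinct. The coefficient of $\sigma_j$ is at most $C\sum_{e\ni j}|\beta_e|\le C\sqrt{\Delta I_j}$. A cubic monomial receives a bounded number of contributions, each at most $C|\beta_e|$ for a cut edge $e\subset\{a,b,l\}$. Each cut edge contributes to at most $C\Delta$ monomials. By (F1) for different pairs $(a,b)$, and (F2) for the sums over $j$ and $l$, both commutators have norm at most $C\sqrt{\Delta y}$. Therefore
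\begin{equation}
|\Phi_{U_\theta}(t)-\langle e^{iX(t)}\rangle|\le C\sqrt\Delta\int_0^t\sqrt{y(s)}\,ds .
\label{s:one}
\end{equation}

\subsubsection{Removing the constraint on the magnetization}

Regard $X$ as an operator on the full $2^N$-dimensional space. Let $f(n)$ be the normalized trace of $e^{iX}$ over the states with $n$ up spins. For a vertex $j$, write $X=X^{(j)}+X_j$, where $X_j$ collects the terms containing $j$.

Let $P$ project on the states with given $n$ and given $\sigma_j$. Then $P$ commutes with $X^{(j)}$, $PX_jP=0$, and $\operatorname{tr}(PX_j^2)\le I_j\operatorname{tr}P$. Duhamel's formula to second order and the Cauchy--Schwarz inequality give
\[
|\operatorname{tr}P(e^{iX}-e^{iX^{(j)}})|\le\tfrac12I_j\operatorname{tr}P .
\]
The normalized trace of $e^{iX^{(j)}}$ is the same on $\{n\text{ up},\ j\text{ down}\}$ as on $\{n+1\text{ up},\ j\text{ up}\}$. Averaged over $j$, the normalized traces of $e^{iX}$ on these two subspaces are $f(n)$ and $f(n+1)$. Thus $|f(n+1)-f(n)|\le2y/N$.

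The normalized trace $\overline{\operatorname{tr}}\,e^{iX}$ on the full space is the binomial average of $f$, and the binomial mean of $|n-N/2|$ is at most $\sqrt N/2$. Hence
\begin{equation}
|\langle e^{iX}\rangle-\overline{\operatorname{tr}}\,e^{iX}|\le y/\sqrt N .
\label{s:two}
\end{equation}

\subsubsection{Gaussian replacement}

We use Lindeberg's method, as in the invariance principle of \cite{MOO}. Replace $(S_j^+,S_j^-)$ by $(z_j,\bar z_j)$, one vertex at a time. The $z_j$ are independent circular complex Gaussians with mean square modulus $1/2$, and we include their average in $\overline{\operatorname{tr}}$.

At each step, expand $e^{i(X^{(j)}+X_j)}$ in $X_j$. The terms of order at most two are unchanged by the replacement, because $S^\pm$ and $(S^\pm)^2$ are traceless and $\overline{\operatorname{tr}}\,S^+S^-=\overline{\operatorname{tr}}\,S^-S^+=1/2$. By H\"older's inequality the remainder is at most $\frac16(\overline{\operatorname{tr}}\,X_j^4)^{3/4}$. This is at most $CI_j^{3/2}$, since a term of $X_j^4$ has zero trace unless every neighbor of $j$ occurs an even number of times. The total error is at most $C\sum_jI_j^{3/2}\le Cyt\sqrt\Delta$.

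The sets $A$ and $B$ are disjoint, so a singular value decomposition of the matrix $(\beta_{kj})$ factorizes the final Gaussian integral. If the singular values are $s_r$, the integral equals $\prod_r(1+s_r^2/4)^{-1}\le(1+y/4)^{-1}$. With \eqref{s:one} and \eqref{s:two}, we obtain for every realization of the fields
\begin{equation}
|\Phi_{U_\theta}(t)|\le\frac1{1+y/4}+\frac y{\sqrt N}+Cyt\sqrt\Delta+C\sqrt\Delta\int_0^t\sqrt{y(s)}\,ds .
\label{s:det}
\end{equation}

\subsubsection{Averaging over the disorder}

We have $y=v\sin^2(\theta/2)$, where $v=\sum_ev_e$ and $v_e=|\int_0^te^{ix_es}ds|^2$. Always $v_e\le\min(t^2,4/x_e^2)$, and $v_e\ge t^2/2$ when $|x_e|\le1/t$. The density of $x_e$ is at most $1/2W$, and $|x_e|\le1/t$ has probability at least $\min(1,1/2Wt)$. So, also in the trivial case $W=0$, $\E v$ lies between two absolute multiples of
\[
\mu(t)=\frac{mt^2}{1+Wt}.
\]
Disjoint edges give independent terms, so $\operatorname{Var}v\le2\Delta t^2\,\E v$. If $\Delta t^2\le1$, Chebyshev's inequality shows that $v<\E v/2$ has probability at most $8/\E v$. Therefore
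\begin{equation}
\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,\E\frac1{1+y/4}=\E\frac1{\sqrt{1+v/4}}\le\frac C{\sqrt{1+\mu(t)}} .
\label{s:cheb}
\end{equation}

We may assume $\delta<1$. Put $\kappa=\delta^{-2/5}$ and define $T$ by $\mu(T)=\kappa$. Then $T\le\sqrt{\kappa/m}+\kappa W/m$, so $T\sqrt\Delta\le\kappa\delta\le1$. Also $N^{-1/2}\le\delta$, because $m\le N\Delta$. For $t\le T$ we have $\kappa(t/T)^2\le\mu(t)\le\kappa$, and the last three terms of \eqref{s:det} have mean at most $C\kappa^2\delta$. The right side of \eqref{s:avg} is at most $(2/T)\int_0^T|\Phi_Q|\,dt$. Combining \eqref{s:p1}, \eqref{s:det} and \eqref{s:cheb},
\[
\E p_1^2\le C\kappa^{-1/2}\ln(2+\kappa)+C\kappa^2\delta\le C\delta^{1/6}.
\]
Jensen's inequality gives both claims of the theorem. \hfill$\square$

\subsection{III. Hub Graphs: Proof of Theorem \ref{t:hub}}

We may assume $0\in A$. Let $Q$ be either $U_\theta$ with $0<|\theta|\le\pi$, or $\sigma_0$. In the second case we set $\theta=0$ below. Write $h_0=uW$ and fix $u\in(-1,1)$. In this section $\E$ averages over the leaf fields, and constants may depend on $d$, $u$ and $\theta$. By \eqref{s:p1} and dominated convergence in $u$ and $\theta$, it suffices to prove $\E\cD(Q)\to0$.

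Passing to subsequences, we may assume $|B|/N\to b\in(0,1)$ and $W/\sqrt N\to w\in[0,\infty]$. Put $a=1-b$. In our sector $S_0^z\sum_{j\neq0}S_j^z=-1/4$. Up to a constant, therefore,
\[
H=\sum_ih_iS_i^z+V+R,\qquad V=\sum_{j\ne0}V_j,\qquad V_j=\tfrac12(S_0^+S_j^-+S_0^-S_j^+),
\]
where $R$ is the rim Hamiltonian.

\subsubsection{Finite $w$: reduction to one spin in classical noise}

We first remove the rim. We have $\|[R(s),Q]\|\le C$. Moreover $\|[R(s),V(s')]\|\le C\sqrt N$. Indeed, the contribution of a rim edge changes the total spin on that edge by $\pm1$ and changes no other leaf, so disjoint rim edges give orthogonal terms.

Let $\cU_0(t,s)$ be the propagator of $V$ alone, and put $Z(s)=\cU_0(t,s)^\dagger Q\,\cU_0(t,s)$. Then $\partial_s(\cU^\dagger Z\cU)=i\,\cU^\dagger[R,Z]\,\cU$. By Duhamel's formula,
\[
\|[R(s),Z(s)]\|\le\|[R(s),Q]\|+2\int_s^t\|[R(s),V(s')]\|\,ds'\le C(1+t\sqrt N).
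\]
For $t=\tau/\sqrt N$ with $\tau$ fixed, dropping $R$ thus changes $\Phi_Q(t)$ by $O(N^{-1/2})$.

Next we take a central limit by the method of moments, as in \cite{GvW}. Expand both propagators in $\Phi_Q$ in Dyson series. A term of total order $r$ vanishes unless each leaf occurs an even number of times. This leaves at most $(r-1)!!\,N^{r/2}$ sequences of leaves, so order $r$ contributes at most $|\tau|^r(r-1)!!/r!$. The bound is summable and independent of $N$, and we may take the limit term by term.

There are only $O(N^{r/2-1})$ sequences in which some leaf occurs four times or more. In the other sequences, the sector trace on the finitely many spins involved tends to the product trace. A leaf occurring at times $s$ and $s'$ then contributes $\frac12\E e^{-ih_j(s-s')}$, in either order of $S_j^+$ and $S_j^-$. This is Wick's rule for two independent stationary circular Gaussian processes $\xi_A,\xi_B$ with
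\[
\E\,\xi_A(\tau)\overline{\xi_A(0)}=\frac a2\,e^{iuw\tau}\,\frac{\sin w\tau}{w\tau},
\]
and the same formula with $b$ for $\xi_B$. Put $\omega=(\xi_A,\xi_B)$, $\xi=\xi_A+\xi_B$ and $\xi'=\xi_A+e^{i\theta}\xi_B$. Let $\cV_\tau[\xi]\in SU(2)$ be the propagator of $(\xi S^++\bar\xi S^-)/2$ from time $0$ to time $\tau$, and let $\phi_\tau$ be the time shift. On square-integrable $2\times2$ matrix functions of $\omega$, define the unitary group
\[
(\mathcal T_\tau X)(\omega)=\cV_\tau[\xi']^\dagger\,X(\phi_\tau\omega)\,\cV_\tau[\xi].
\]
We have shown that $\E\Phi_Q(\tau/\sqrt N)\to\frac12\E\operatorname{tr}(Q_0\,\mathcal T_\tau Q_0)$. Here $Q_0=1$ for $Q=U_\theta$, and $Q_0=\sigma^z$ for $Q=\sigma_0$.

Let $X$ be the projection of $Q_0$ on the $\mathcal T$-invariant functions. It is traceless when $\theta=0$. By \eqref{s:avg} and the mean ergodic theorem, $\limsup\E\cD(Q)\le\frac12\E\operatorname{tr}X^\dagger X$. It remains to show that $X=0$.

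\subsubsection{Finite $w$: the projection vanishes}

If $w=0$, the noise is constant in time, and $X$ intertwines $\xi S^++\hc$ with $\xi'S^++\hc$ For $\theta\ne0$ we have $|\xi|\ne|\xi'|$ almost surely, so the two spectra are disjoint and $X=0$. For $\theta=0$, $X(\omega)$ is a multiple of $\xi S^++\hc$ This is orthogonal to $Q_0$, so again $X=0$.

Now let $w>0$. The noise has a flat spectrum on the band $(uw-w,uw+w)$, which contains zero. We give paths the topology of locally uniform convergence and use three standard facts.

(G1) A stationary Gaussian process whose spectral measure has no atoms is ergodic \cite{Mar}.

(G2) The zero path lies in the support of a centered Gaussian measure \cite{Bog}.

(G3) Let $F=(f_A,f_B)$ have smooth Fourier transforms with compact support inside the band. By the Cameron--Martin theorem \cite{Bog}, the law of $\omega+F$ has a square-integrable density with respect to that of $\omega$. By stationarity, the norm of this density is the same for all the translates $\phi_\tau F$.

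For such an $F$,
\begin{equation}
X(\omega+\phi_\tau F)-X(\omega)\to0\quad\text{in probability as }|\tau|\to\infty .
\label{s:shift}
\end{equation}
For bounded continuous $X$ this holds because $\phi_\tau F\to0$ locally uniformly. It extends to measurable $X$ by approximation in probability, which is uniform in $\tau$ by (G3).

Put $f=f_A+f_B$. Since $f$ is integrable, the limits
\[
\Omega_\pm=\lim_{\tau\to\pm\infty}\cV_\tau[\xi]^\dagger\,\cV_\tau[\xi+f]
\]
exist uniformly in $\xi$. Hence $\Sigma[\xi,f]=\Omega_+\Omega_-^\dagger\in SU(2)$ is continuous in $\xi$. Define $\Omega'_\pm$ in the same way from $\xi'$ and $f'=f_A+e^{i\theta}f_B$.

By (G3), the identity $\mathcal T_\tau X=X$ holds almost surely at $\omega+F$ as well as at $\omega$. In the identity at $\omega+F$, stationarity and \eqref{s:shift} allow us to replace $X(\phi_\tau\omega+\phi_\tau F)$ by $X(\phi_\tau\omega)=\cV_\tau[\xi']X(\omega)\cV_\tau[\xi]^\dagger$ as $\tau\to\pm\infty$. This gives $X(\omega+F)=\Omega_\pm'^\dagger X(\omega)\Omega_\pm$ for both signs. Consequently
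\begin{equation}
\Sigma[\xi',f']\,X(\omega)=X(\omega)\,\Sigma[\xi,f]\quad\text{almost surely.}
\label{s:scat}
\end{equation}

Suppose that $X$ is not the zero function. The function $\operatorname{tr}X^\dagger X$ is shift invariant, so $X(\omega)\neq0$ almost surely by (G1). As the band contains zero, there is an admissible $f_0$ with $\int f_0=1$. For small complex $\alpha$,
\begin{equation}
\Sigma[0,\alpha f_0]=1-\tfrac i2(\alpha S^++\bar\alpha S^-)+O(|\alpha|^2).
\label{s:born}
\end{equation}

If $\theta\ne0$, choose $F$ so that $f=\alpha f_0$ and $f'=0$. By \eqref{s:scat}, $\Sigma[\xi,f]$ has the eigenvalue $1$. Being in $SU(2)$, it equals $1$ almost surely. By continuity and (G2) it equals $1$ at $\xi=0$, contrary to \eqref{s:born}.

If $\theta=0$, the nonscalar $2\times2$ matrix $X(\omega)$ commutes with $\Sigma[\xi,\alpha f_0]$ and with $\Sigma[\xi,i\alpha f_0]$. These two matrices then commute with each other almost surely, and hence at $\xi=0$. This again contradicts \eqref{s:born}. So $X=0$.

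\subsubsection{Infinite $w$: a golden rule with controlled errors}

This regime is a weak-coupling limit in the spirit of \cite{Dav}, with the average over the leaf fields supplying the continuum. Fix $\epsilon>0$ and put
\[
\gamma=\frac{\pi}{4W},\qquad\eta=\epsilon\gamma N,\qquad\cL=[H,\cdot\,],\qquad Y=\eta(\eta+i\cL)^{-1}Q .
\]
Since $\sqrt N\ll W\ll N$, we have $\eta\to\infty$ and $\eta/W\to0$. The spectral theorem gives $\|Y\|\le1$ and $\cD(Q)\le\operatorname{Re}(Y,Q)$. For every operator $Z$,
\begin{equation}
(Y,(\eta-i\cL)Z)=\eta\,(Q,Z).
\label{s:weak}
\end{equation}
Let $F=U_\theta\,\varphi(\sigma_0)$ for a fixed function $\varphi$, and let $F^j$ be $F$ with spins $0$ and $j$ exchanged. We claim that
\begin{equation}
\E(Y,i\cL F)=\gamma\,\E\Big(Y,\sum_{j\ne0}(F^j-F)\Big)+o(\gamma N).
\label{s:golden}
\end{equation}

We have $i\cL F=\sum_{j,\pm}O_j^\pm+i[R,F]$, where $O_j^\pm=\frac i2[S_0^\mp S_j^\pm,F]$ is a bounded scalar multiple of $S_0^\mp S_j^\pm U_\theta$. The rim term has norm $O(1)=o(\gamma N)$.

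Fix a leaf $j$, and let $\E_j$ average over $h_j$ alone. Let $K_j$ be the sum of the flip-flop terms on all edges at $j$. Its operator norm is at most $C$. Put
\[
\cL_j=[H-K_j-h_jS_j^z,\cdot\,],\qquad G_j=(\eta-i[H-K_j,\cdot\,])^{-1},\qquad Y_j=\eta\,G_j^\dagger Q .
\]
The map $\cL_j$ commutes with $[S_j^z,\cdot\,]$. On operators that change $S_j^z$ by $n$, we have $G_j=(\eta-i\cL_j-inh_j)^{-1}$. So $Y_j$ commutes with $S_j^z$, has norm at most $1$, and does not depend on $h_j$. If $Z$ changes $S_j^z$ by $\pm1$ and does not depend on $h_j$, integrating a Lorentzian gives
\begin{equation}
\E_j\|G_jZ\|^2=\E_j\|G_j^\dagger Z\|^2\le\frac{\pi\|Z\|^2}{2W\eta}.
\label{s:lor}
\end{equation}
The resolvent identity gives $Y-Y_j=-i(\eta+i\cL)^{-1}[K_j,Y_j]$. A second application gives $\|Y-Y_j\|\le(1+C/\eta)\|G_j^\dagger[K_j,Y_j]\|$. By \eqref{s:lor},
\begin{equation}
\E_j\|Y-Y_j\|^2\le C/(W\eta).
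\label{s:cav}
\end{equation}

Apply \eqref{s:weak} to $Z=G_jO_j^\pm$, which is orthogonal to $Q$ by (F1). This gives the exact identity $(Y,O_j^\pm)=(Y,i[K_j,G_jO_j^\pm])$. We replace $Y$ by $Y_j$ on the right, using \eqref{s:lor}, \eqref{s:cav} and the Cauchy--Schwarz inequality. The remaining average over $h_j$ is explicit:
\begin{equation}
\E_j(Y,O_j^\pm)=\big(Y_j,\,i[K_j,g(\cL_j)O_j^\pm]\big)+O\Big(\frac1{W\eta}\Big),
\label{s:cavity}
\end{equation}
where
\[
g(\nu)=\frac1{2W}\int_{-W}^W\frac{dh}{\eta-i\nu-ih}
=\frac i{2W}\ln\frac{\eta-i(\nu+W)}{\eta-i(\nu-W)} .
\]
Let $\Lambda=\ln(2+W/\eta)$. Then $|g|\le C\Lambda/W$ everywhere, and $|g'|\le C/W^2$ within distance $(1-|u|)W/2$ of $\pm h_0$. Hence
\[
|g(\nu)-g(\mp h_0)|\le C\Lambda\,|\nu\pm h_0|/W^2\qquad\text{for all real }\nu .
\]
Also $|g(\pm h_0)|\le C/W$ and $g(h_0)+g(-h_0)=(\pi+o(1))/W$.

Next, $\|(\cL_j\pm h_0)O_j^\pm\|\le C\sqrt N$. Indeed, the field terms cancel, only boundedly many rim terms contribute, and the terms $[V_l,O_j^\pm]$ with $l\ne j$ are orthogonal by (F1). So replacing $g(\cL_j)$ by the number $g(\mp h_0)$ in \eqref{s:cavity} costs $C\Lambda\sqrt N/W^2$. This is $o(1/W)$, because $\Lambda=O(\ln(W/\sqrt N))$. Replacing $Y_j$ by $Y$ again, using \eqref{s:cav}, we find uniformly in $j$ that
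\begin{equation}
\E(Y,O_j^\pm)=g(\mp h_0)\,\E\big(Y,i[K_j,O_j^\pm]\big)+o(1/W).
\label{s:leaf}
\end{equation}

A rim edge $\{j,l\}$ in $K_j$ contributes a term that flips $l$ and changes no leaf outside $\{j,l\}$. By (F1), the sum of all these terms has norm $O(\sqrt N)$, which is negligible. For the spoke, a direct computation gives $i[V_j,O_j^\pm]=\frac14(F^j-F)$ for either sign. Summing \eqref{s:leaf} over $j$ and both signs proves \eqref{s:golden}.

Finally, $F^j=U_\theta\,\varphi(\sigma_j)$ for $j\in A$, and $F^j=U_\theta\,e^{i\theta(\sigma_0-\sigma_j)/2}\varphi(\sigma_j)$ for $j\in B$. By (F2) we may average over $\sigma_j=\pm1$ in the sum over $j$. Up to an error of norm $o(N)$,
\[
\sum_j(F^j-F)=N\,U_\theta\,(M\varphi-\varphi)(\sigma_0),\qquad
M=\frac12\begin{pmatrix}1&z\\ \bar z&1\end{pmatrix},\qquad z=a+be^{i\theta}.
\]
Write $Q=U_\theta\,\varphi_0(\sigma_0)$ and choose $\varphi=(\epsilon+1-M)^{-1}\varphi_0$. This is bounded uniformly in $\epsilon$: for $\theta\ne0$ the largest eigenvalue of $M$ is $(1+|z|)/2<1$, while for $Q=\sigma_0$ we have $M\varphi_0=0$. Now \eqref{s:weak} with $Z=F$, together with \eqref{s:golden}, gives
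\[
\E(Y,Q)=\epsilon\,(Q,F)+o(1).
\]
Thus $\limsup\E\cD(Q)\le C\epsilon$, and $\epsilon$ was arbitrary. \hfill$\square$

\subsection{IV. The Complete Graph: Proof of Theorem \ref{t:complete}}

\subsubsection{Conserved charges and memory}

Put $x_{ij}=h_i-h_j$. The Gaudin charges \cite{Gaudin,CRS} are
\[
L_i=S_i^z+\sum_{j\ne i}\frac{\bm S_i\cdot\bm S_j}{x_{ij}} .
\]
They commute with $H$, because $[H,\bm S_i\cdot\bm S_j]=x_{ij}[S_i^z,\bm S_i\cdot\bm S_j]$ and $[H,S_i^z]=-\sum_j[S_i^z,\bm S_i\cdot\bm S_j]$. The spectrum of $H$ is almost surely simple, since its discriminant is a polynomial in the fields that is nonzero at $h_j=2^js$ for large $s$. So each eigenstate satisfies $L_i\psi=l_i\psi$ for some numbers $l_i$. By (F1) and (F2),
\begin{equation}
\Big\|\sum_{j\neq i}a_j\,\bm S_i\cdot\bm S_j\Big\|^2\le\sum_j|a_j|^2 .
\label{s:norm}
\end{equation}
Part (a) is a bound of Mazur type \cite{Maz}. We have $1-\langle\psi|\sigma_i|\psi\rangle^2\le4\|(S_i^z-l_i)\psi\|^2=4\|(S_i^z-L_i)\psi\|^2$. The density of $x_{ij}$ is at most $1/2W$, so \eqref{s:norm} gives
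\[
1-q_i\le\sum_{j\ne i}\E\min(1,4/x_{ij}^2)\le4N/W .
\]

\subsubsection{Eigenstates factorize over resonant pairs}

Fix the fields. Let $\mathcal P$ be a set of disjoint pairs, and let $I$ be a set of vertices containing all of them. For $i\in I$, define $L_i^0$ by deleting from $L_i$ every exchange term except the one with the partner of $i$, if it has one. By \eqref{s:norm},
\[
\zeta^2:=\sum_{i\in I}\|L_i-L_i^0\|^2\le\sum_{i\in I}\ \sum_{j\neq i:\,\{i,j\}\notin\mathcal P}x_{ij}^{-2}.
\]
For a pair, $L_i^0+L_j^0=S_i^z+S_j^z$. On its two antiparallel states, $L_i^0$ has eigenvalues separated by $(1+x_{ij}^{-2})^{1/2}\ge1$, and eigenvectors with Schmidt weights $w_\pm(x_{ij})$. So the $L_i^0$ commute, and their joint eigenvectors $\chi$ on $I$ are products over pairs and single spins. The lists of eigenvalues of distinct $\chi$ are at Euclidean distance at least $1/\sqrt2$.

The mean over $\psi$ of $\sum_{i\in I}\|(L_i^0-l_i)\psi\|^2$ is $\zeta^2$. Let $\chi(\psi)$ have the list nearest to $(l_i)_{i\in I}$. All other lists are at distance at least $1/(2\sqrt2)$ from $(l_i)$. Writing $P_\chi$ for the projection on $\chi$, it follows that $1-\|P_{\chi(\psi)}\psi\|^2$ has mean at most $8\zeta^2$. This has two consequences.

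First, $\psi$ is within mean trace distance $C\zeta$ of a vector $\chi(\psi)\otimes\psi'$. Their ordered Schmidt weights are then within mean $\ell^1$ distance $C\zeta$.

Second, $\|P_\chi\psi\|^2$ has mean $\langle P_\chi\rangle$, so the law of $\chi(\psi)$ is within total variation $8\zeta^2$ of the law $\langle P_\chi\rangle$. Under the latter, as $N\to\infty$, any bounded number of pairs are antiparallel independently with probability $1/2$.

\subsubsection{The limiting spectrum}

For (b), fix $r>0$. Let $I$ be all the vertices, and let $\mathcal P$ consist of the pairs with $|x_{ij}|\le r$. These are disjoint except with probability at most $N^3r^2/W^2\to0$. The bound on $\zeta^2$ has mean at most $N^2/Wr=O(1/r)$.

The detunings $x_{ij}$ of the $N^2/4$ cut pairs converge on $[-r,r]$ to a Poisson process of intensity $\lim N^2/8W=2\lambda$. This follows from the factorial moments: tuples of disjoint pairs give the Poisson values, while a connected cluster of pairs on $k\ge3$ vertices contributes a factor $O(N^kW^{1-k})\to0$.

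Only antiparallel cut pairs entangle $A$ with $B$, and they form a thinned process of intensity $\lambda$. Letting $N\to\infty$ and then $r\to\infty$ proves (b). The infinite product converges in $\ell^1$ almost surely, because
\[
\int_{\mathbb R}w_-(x)\,dx=\Big[x-\sqrt{1+x^2}\Big]_0^\infty=1 .
\]
The same integral gives
\[
\lim\E p_1=\E\prod_xw_+(x)=\exp\Big(-\lambda\int_{\mathbb R}w_-(x)\,dx\Big)=e^{-\lambda}.
\]

For (c), by passing to subsequences, it remains to show that $\E p_1\to0$ when $N^2/W\to\infty$. If $W\le N^{5/4}$, this follows from Theorem~\ref{t:all}. Otherwise, fix $\ell>0$ and choose $A'\subset A$ and $B'\subset B$, each with $\lfloor\sqrt{\ell W}\rfloor$ vertices. Let $\mathcal P$ consist of the pairs in $A'\times B'$ with $|x_{ij}|\le1$, and let $I$ be their vertices. As above, $|\mathcal P|$ is asymptotically Poisson with mean $\ell$. Moreover
\[
\E\sum_{e\in\mathcal P}\ \sum_{i\in e}\ \sum_{j\notin e}\min(1,x_{ij}^{-2})=O(\ell N/W)\to0 .
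\]
So the pairs are disjoint with probability tending to one, and $\zeta\to0$ in probability. The largest Schmidt weight of $\chi\otimes\psi'$ is at most that of $\chi$, to which each antiparallel pair contributes a factor of at most $w_+(1)$. Therefore $\limsup\E p_1\le e^{-\ell w_-(1)/2}$. Letting $\ell\to\infty$ completes the proof. \hfill$\square$

\end{document}
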